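\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
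\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On log canonical Fano foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify algebraically integrable Fano foliations with log canonical singularities along a general leaf on complex projective manifolds, for every rank, index and Picard number. They are all defined by logarithmic $1$-forms on log Fano pairs. We also show that an arbitrary log canonical Fano foliation has the same canonical class as its algebraic part, and that the latter is of this form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A holomorphic foliation $\sF$ on a complex projective manifold $X$ is a \emph{Fano foliation} if $-K_\sF$ is ample. The classification of these foliations was begun by Araujo and Druel in \cite{AD13}, on the model of the classification of Fano manifolds. It is organized by the \emph{index} $\iota_\sF$, the divisibility of $-K_\sF$ in $\Pic(X)$. The index is at most the rank $r$ of $\sF$, and only linear projections of projective spaces reach this bound \cite[Theorem 1.1]{ADK08}. Foliations with $\iota_\sF=r-1$ and $\iota_\sF=r-2$ are called \emph{del Pezzo} and \emph{Mukai foliations} respectively.

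As in the minimal model program, one expects a good classification when the singularities are mild. If $\sF$ is algebraically integrable, the normalized closure $\tilde F$ of a general leaf carries an effective divisor $\tilde\Delta$ such that $K_{\tilde F}+\tilde\Delta$ is the pullback of $K_\sF$. Following \cite{AD13}, we call $(\tilde F,\tilde\Delta)$ the general \emph{log leaf}, and we say that $\sF$ is \emph{log canonical along a general leaf} if this pair is log canonical. This holds whenever $\sF$ is log canonical in the sense of McQuillan (Definition~\ref{defn:lc}). On manifolds of Picard number one, Araujo and Druel proved the following.

\begin{thm}[{\cite[Theorem 1.3]{AD16}}]\label{thm:AD}
Let $X\not\cong\p^n$ be a Fano manifold with $\rho(X)=1$. If $X$ carries a del Pezzo foliation $\sF$ of rank $r\ge 3$ that is log canonical and locally free along a general leaf, then $X$ is a quadric and $\sF$ comes from a linear projection.
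\end{thm}

The case $\rho(X)>1$ is treated in \cite{AD13} under the same assumptions on the singularities. Figueredo \cite{Fig19} classified del Pezzo foliations of rank at least $3$ that are log canonical in the sense of McQuillan. In codimension one, del Pezzo and Mukai foliations are classified in \cite{LPT13}, \cite{AD14} and \cite{AD17}. All these results concern foliations whose index is very close to their rank. For instance, the proof of Theorem~\ref{thm:AD} starts from a list of the possible log leaves, and no such list is available for smaller index.

In this paper we give a classification that is valid for every rank, index and Picard number. Here is our main result.

\begin{thm}\label{thm:main}
Let $\sF$ be an algebraically integrable Fano foliation of codimension $q$ on a complex projective manifold $X$, and assume that $\sF$ is log canonical along a general leaf. Then there are a reduced divisor $D$ on $X$ and units $h_1,\dots,h_q$ on $X\setminus D$ with the following properties.
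\begin{enumerate}
\item The field of rational first integrals of $\sF$ is $\bC(h_1,\dots,h_q)$. In particular, the space of leaves is rational.
\item The form $\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_q}{h_q}$ has divisor $-D$. In particular, $K_\sF\sim K_X+D$.
\item The pair $(X,D)$ is log canonical, and $\sF$ is log canonical in the sense of McQuillan.
\end{enumerate}
\end{thm}

The converse holds too. For a reduced divisor $D$ on $X$, let $\Lambda_D$ be the complex vector space spanned by the forms $dh/h$, where $h$ is a unit on $X\setminus D$.

\begin{prop}\label{prop:converse}
Let $D$ be a reduced divisor on a complex projective manifold $X$ such that $(X,D)$ is log canonical and $-(K_X+D)$ is ample. Let $\Lambda\subset\Lambda_D$ be a subspace of dimension $q\ge1$ such that each component of $D$ is a pole of some element of $\Lambda$. Then $\Lambda$ defines a log canonical Fano foliation $\sF$ of codimension $q$, with $K_\sF\sim K_X+D$. If $\Lambda$ is spanned by forms $dh/h$, then $\sF$ is algebraically integrable.
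\end{prop}

Next we drop the assumption that the leaves are algebraic. The \emph{algebraic part} of a foliation is the largest algebraically integrable foliation that it contains. A foliation is \emph{purely transcendental} if its algebraic part is zero.

\begin{thm}\label{thm:general}
Let $\sF$ be a log canonical Fano foliation on a complex projective manifold $X$, with algebraic part $\sH$. Then $\sH$ is a log canonical Fano foliation, and $K_\sH\sim K_\sF$. Hence $K_\sF\sim K_X+D$ for a log canonical pair $(X,D)$ with $D$ reduced, and $X$ is of Fano type.

If $\sF\ne\sH$, then $\sH$ is induced by a rational map $\varphi:X\map Y$ to a projective toric variety, and $\sF$ is the pullback by $\varphi$ of a purely transcendental foliation $\sG$ with $K_\sG\sim_\bQ0$.
\end{thm}

For algebraically integrable $\sF$, the fact that $X$ is of Fano type was proved in \cite{CHL25} by means of the minimal model program. We do not classify the foliations $\sG$ that can occur in Theorem~\ref{thm:general}.

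When $\rho(X)=1$, we obtain the extension of Theorem~\ref{thm:AD} to all indices.

\begin{cor}\label{cor:index}
Let $\sF$ be a Fano foliation of rank $r$ on an $n$-dimensional Fano manifold $X$ with $\rho(X)=1$ and index $\iota_X$. Assume that $\sF$ is log canonical, or that it is algebraically integrable and log canonical along a general leaf. Then
$$
n+1-\iota_X\ \le\ r-\iota_\sF .
$$
If equality holds, then $\sF$ is induced by a rational map $X\map\p^{n-r}$ given by sections of the ample generator of $\Pic(X)$. In all cases, the slope of $\sF$ is strictly smaller than the slope of $T_X$.
\end{cor}

For del Pezzo foliations this gives $\iota_X\ge n$. By \cite{KO73} we recover Theorem~\ref{thm:AD}, now including $r=2$ and without local freeness. For Mukai foliations of any codimension, $X$ is a projective space, a quadric or a del Pezzo manifold. The last assertion of the corollary bears on the stability of $T_X$, which can fail by \cite{Kan21}. If $T_X$ is not semistable, its maximal destabilizing subsheaf is an algebraically integrable Fano foliation (see \cite{CP19}), and we conclude that its general log leaf is never log canonical.

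On projective space we can also allow $K_\sF$ to be trivial. Recall that the degree of a foliation of rank $r$ on $\p^n$ is $r+\deg K_\sF$.

\begin{cor}\label{cor:Pn}
Let $\sF$ be an algebraically integrable foliation on $\p^n$ of rank $r$, codimension $q$ and degree $d\le r$, which is log canonical along a general leaf. Then its field of rational first integrals is generated by Laurent monomials in distinct irreducible forms $f_1,\dots,f_k$, where $\sum\deg f_i=d+q+1$ and the pair $\big(\p^n,\{f_1\cdots f_k=0\}\big)$ is log canonical.
\end{cor}

\begin{rem}
Both assumptions on singularities are needed. The projection of Grassmannians $G(2,m)\map G(2,m-1)$ induces a del Pezzo foliation of rank $2$ with log leaf $(\p^2,2\ell)$ (see \cite[4.3]{AD13}). It violates the inequality of Corollary~\ref{cor:index} for $m\ge5$. If $X$ is allowed to be singular, the rulings of a cone form a Fano foliation with log leaf $(\p^1,\mathrm{pt})$ and with an arbitrary space of leaves.
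\end{rem}

The proof of Theorem~\ref{thm:main} does not classify the log leaves. Its starting point is the observation of \cite{AD13} and \cite{AD16} that the general log leaves have a log canonical center in common. In Proposition~\ref{prop:center} we show that \emph{every} invariant divisor contains this center. Let $Z$ be a suitable subvariety of the intersection of all invariant divisors. In Section~\ref{section:proof} we prove that $\sF$ is generated by commuting vector fields near the generic point of $Z$, and that transversally to $Z$ it is formally given by a linear action of a torus. So the local first integrals are monomials.

It remains to see that these monomials are rational functions on $X$. The obstruction consists of two finite extensions of the field of first integrals. We show that both give \'etale covers of $X$, which is simply connected. For the first one (Proposition~\ref{prop:monodromy}) we use Koll\'ar's theory of $\p^1$-links. The results on pairs that we need are collected in Section~\ref{section:prelim}, and Theorem~\ref{thm:general} and the corollaries are proved in Section~\ref{section:general}.

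\medskip

\noindent{\bf Notation and conventions.}
The ground field is $\bC$ unless stated otherwise, and varieties are irreducible. A \emph{divisor over} $X$ is a prime divisor $E$ on a normal birational model of $X$. We identify it with its valuation $\ord_E$. We write $\dv_X(\alpha)$ for the divisor of zeros and poles on $X$ of a rational function or rational differential form $\alpha$. The fiber of a morphism $V\to C$ over $c$ is denoted by $V_c$.

\section{Preliminaries}\label{section:prelim}

\subsection{Singularities of pairs}

Our terminology is that of \cite{KM98}. We denote by $A_X(E)$ the log discrepancy of a divisor $E$ over a smooth variety $X$. A \emph{log canonical place} of a log canonical pair is a divisor with log discrepancy $0$, and a \emph{log canonical center} is the center of such a divisor. We will use the following three results.

\begin{thm}[{\cite[Theorem 8.1]{Fuj11}}]\label{thm:vanishing}
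Let $V$ be a normal projective variety, and $B\ge0$ a $\bQ$-divisor such that $K_V+B$ is $\bQ$-Cartier. There is a closed subscheme $N\subset V$, supported exactly where $(V,B)$ is not log canonical, such that $H^0(V,\mathscr L)\to H^0(N,\mathscr L_{|N})$ is surjective for every line bundle $\mathscr L$ with $c_1(\mathscr L)-(K_V+B)$ ample.
\end{thm}

\begin{thm}[{\cite[Theorem 6.6]{Amb03}, \cite{FL20}}]\label{thm:logFano}
Let $(V,B)$ be a projective log canonical pair with $-(K_V+B)$ ample. Then $V$ is rationally chain connected. If $(V,B)$ has a log canonical center, then it has one that is contained in all the others.
\end{thm}

\begin{thm}[{\cite[Definition 9 and Theorem 10]{Kol11}}]\label{thm:links}
Let $(V,B)$ be a dlt pair, and $\pi:V\to C$ a projective morphism with connected fibers such that $K_V+B\sim_{\bQ,\pi}0$. Let $S$ be minimal among the log canonical centers that meet a given fiber $V_c$, and let $W$ be any log canonical center that meets $V_c$. Then there are log canonical centers $S=S_0,S_1,\dots,S_m\subset W$ such that $S_{i-1}$ and $S_i$ are directly $\p^1$-linked for every $i$.
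\end{thm}

We need only one property of direct $\p^1$-links: there is a log canonical center $W_i$ that contains $S_{i-1}$ and $S_i$ as divisors, and these are the only log canonical centers properly contained in $W_i$.

\begin{say}[The valuation of a flag]\label{flag}
Let $W_0\supset W_1\supset\dots\supset W_c$ be varieties over a field, with $W_i$ closed of codimension $i$ in $W_0$. Let $g_1,\dots,g_c\in\sO_{W_0,W_c}$ be such that $g_i$ vanishes on $W_i$ but not on $W_{i-1}$. Choose a prime divisor above $W_1$ in the normalization of $W_0$, then a prime divisor above $W_2$ in the normalization of that divisor, and so on. The successive orders of vanishing define a valuation $v$ of the function field of $W_0$, with values in $\bZ^c$ and center $W_c$. The first nonzero entry of $v(g_i)$ is the $i$-th one. Hence $v(g_1),\dots,v(g_c)$ are linearly independent.
\end{say}

\subsection{Families of log Fano pairs over curves}

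The next lemma refines \cite[Theorem 3.1]{ADK08}, which says that $-(K_{V/C}+B)$ cannot be ample when the general fiber is log canonical. The perturbation used for the second assertion is adapted from \cite[Section 3.3]{AD16}.

\begin{lemma}\label{lemma:curve}
Let $\pi:V\to C$ be a surjective morphism with connected fibers from a normal projective variety to a smooth curve. Let $e:V\to X$ be a morphism to a projective variety, generically finite onto its image and finite on the fibers of $\pi$. Let $B\ge0$ be a $\bQ$-divisor such that $K_V+B$ is $\bQ$-Cartier and
$$
-(K_{V/C}+B)\equiv e^*H
$$
for an ample $\bQ$-divisor $H$ on $X$. Assume that $(V,B)$ is log canonical over the generic point of $C$. Then the following hold for every $c\in C$.
\begin{enumerate}
\item The pair $(V,B+V_c)$ is log canonical. In particular, no component of $B$ lies in a fiber.
\item If $W\subset V_c$ is a log canonical center of $(V,B+V_c)$, then $e(W)\supset e(S)$ for some log canonical center $S$ of $(V,B)$ that dominates $C$.
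\end{enumerate}
\end{lemma}

\begin{proof}
Since $c$ is arbitrary, for (1) it is enough to show that $(V,B+V_c)$ is log canonical near $V_c$. Suppose that it is not. For a small rational $\delta>0$, the pair $(V,B')$ with $B'=B+(1-\delta)V_c$ is not log canonical at some point of $V_c$. The subscheme $N$ attached to $(V,B')$ by Theorem~\ref{thm:vanishing} meets $V_c$ and lies in finitely many fibers. Set $\mathscr L=\pi^*\sO_C(K_C+c)$. Then
$$
c_1(\mathscr L)-(K_V+B')\equiv e^*H+\delta V_c ,
$$
which is ample because $(e,\pi):V\to X\times C$ is finite. Since $\mathscr L_{|N}$ is trivial, some global section of $\mathscr L$ does not vanish on all of $V_c$. But $H^0(V,\mathscr L)=H^0(C,K_C+c)$, and by the residue theorem every element of this space vanishes at $c$. This contradiction proves (1).

Suppose that (2) fails. There are finitely many centers $S$, so for $m$ large and divisible there is $H'\in|mH|$ that contains $e(W)$, but neither $e(V)$ nor any $e(S)$. For a small rational $\epsilon>0$, the divisor $B+\epsilon e^*H'$ satisfies the assumptions of the lemma, with $(1-\epsilon m)H$ in place of $H$. However, $(V,B+\epsilon e^*H'+V_c)$ is not log canonical along $W$. This contradicts (1).
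\end{proof}

\subsection{Automorphisms fixing a divisor}

The following way of using $\p^1$-links is due to Koll\'ar \cite[Section 4]{Kol11}. See also \cite[Lemma 4.2]{Mor21} for actions of finite groups.

\begin{lemma}\label{lemma:reflection}
Let $(V,B)$ be a projective log canonical pair, and $\pi:V\to C$ a surjective morphism with connected fibers to a smooth curve such that $K_V+B\sim_{\bQ,\pi}0$. Let $\sigma$ be an automorphism of finite order of $(V,B)$. Assume that $\sigma$ fixes pointwise a component $P$ of $\lfloor B\rfloor$ that lies in a fiber $V_c$. Then $\sigma$ fixes every log canonical place $E$ of $(V,B)$ whose center meets $V_c$.
\end{lemma}

\begin{proof}
Take a $\sigma$-equivariant log resolution on which $E$ is a divisor. Running the equivariant minimal model program over $V$, as in the usual construction of dlt modifications, gives an equivariant crepant dlt model that still contains $E$ (see \cite[Section 10]{Fuj11} and \cite{Pro21}). So we may assume that $(V,B)$ is dlt and that $E$ is a component of $\lfloor B\rfloor$.

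Call a log canonical center $S$ \emph{fixed} if $\sigma$ preserves $S$ and preserves each component of $\lfloor B\rfloor$ that contains $S$. Recall that the pair has simple normal crossings at the generic point of every log canonical center. Therefore, every log canonical center containing a fixed one is fixed. Moreover, every log canonical center $S\subset P$ is fixed, because the other components of $\lfloor B\rfloor$ through $S$ are distinguished by their intersections with $P$.

Suppose that $S$ is fixed and directly $\p^1$-linked to $S'$ inside $W$. Then $W$ is fixed, so $\sigma(S')=S'$. Exactly one component of $\lfloor B\rfloor$ contains $S'$ but not $W$. Hence $S'$ is fixed. Now apply Theorem~\ref{thm:links}, starting from a minimal log canonical center in $P$. We find that $E$ contains a fixed center, and so $\sigma(E)=E$.
\end{proof}

\section{Foliations}

Throughout this section, $X$ is a complex projective manifold of dimension $n$.

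\subsection{Foliations and their singularities}

A \emph{foliation} on $X$ is a saturated subsheaf $0\ne\sF\subsetneq T_X$ that is closed under the Lie bracket. We denote its rank by $r$ and its codimension by $q=n-r$. Its canonical class is defined by $\sO_X(-K_\sF)\cong\det\sF$. The foliation is the kernel of a decomposable rational $q$-form $\nu$, unique up to a rational function, and
$$
K_\sF\sim K_X-\dv_X(\nu).
$$
The same form defines the induced foliation on any normal birational model of $X$.

\begin{defn}\label{defn:lc}
Let $\mu:X'\to X$ be a birational morphism from a normal variety, $\sF'$ the induced foliation, and $E\subset X'$ a prime divisor. Set $\epsilon(E)=0$ if $E$ is invariant under $\sF'$, and $\epsilon(E)=1$ otherwise. The \emph{log discrepancy} of $E$ is
$$
A_\sF(E)=\ord_E(K_{\sF'}-\mu^*K_\sF)+\epsilon(E).
$$
We say that $\sF$ is \emph{log canonical} (in the sense of McQuillan) if $A_\sF(E)\ge0$ for every $E$.
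\end{defn}

\begin{say}[Logarithmic orders]
For a nonzero rational $p$-form $\alpha$, let $\ell_E(\alpha)$ be the order of $\alpha$ along $E$ as a rational section of $\Omega^p_{X'}(\log E)$. We have $\ell_E(dh/h)\ge0$ and $\ell_E(\alpha\wedge\beta)\ge\ell_E(\alpha)+\ell_E(\beta)$. For an $n$-form,
\begin{equation}\label{eq:top}
\ell_E(\alpha)=A_X(E)+\ord_E(\dv_X\alpha).
\end{equation}
Scale $\nu$ so that it has no zero or pole along $E$. Then $E$ is invariant if and only if the pullback of $\nu$ to $E$ vanishes. Hence $\ell_E(\nu)=\ord_E(\dv_{X'}\nu)+1-\epsilon(E)$ for any scaling, and therefore
\begin{equation}\label{eq:A}
A_\sF(E)=A_X(E)+\ord_E(\dv_X\nu)-\ell_E(\nu).
\end{equation}
The sum of the first two terms on the right is the log discrepancy of $E$ for $(X,-\dv_X\nu)$.
\end{say}

\subsection{Algebraically integrable foliations}\label{section:algebraic}

In this subsection $\sF$ is algebraically integrable. Its field of rational first integrals $\bk\subset\bC(X)$ then has transcendence degree $q$, and it is algebraically closed in $\bC(X)$. We always choose $\nu$ in $\Omega^q_{\bk/\bC}$.

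\begin{say}[Horizontal and vertical divisors]
A divisor $E$ over $X$ is \emph{horizontal} if $\ord_E$ is trivial on $\bk^*$. Then $\bk$ embeds in $\bC(E)$, and every nonzero form with coefficients in $\bk$ and differentials from $\bk$ has a nonzero pullback to $E$. Otherwise $E$ is \emph{vertical}. In that case the restriction of $\ord_E$ to $\bk$ equals $m\cdot\ord_G$, for an integer $m\ge1$ and a prime divisor $G$ on a smooth projective model $Y$ of $\bk$. A computation in local coordinates gives
\begin{equation}\label{eq:ell}
\ell_E(\nu)=
\begin{cases}
0&\text{if $E$ is horizontal,}\\
m\big(\ord_G(\dv_Y\nu)+1\big)&\text{if $E$ is vertical.}
\end{cases}
\end{equation}
The vertical divisors are exactly the invariant ones. A $\bQ$-divisor is called vertical if all its components are vertical. For example, $\dv_X(\nu)$ is vertical, and so is $\dv_X(h)$ for $h\in\bk^*$.
\end{say}

\begin{say}[The family of log leaves]\label{family}
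Let $Y$ be a smooth projective model of $\bk$ such that the map $Y\map\Chow(X)$ given by the leaves is a morphism. Every sufficiently high model has this property. Let $U$ be the normalization of the graph of $X\map Y$, with projections $e:U\to X$ and $\pi:U\to Y$. Then $e$ is birational, $(e,\pi)$ is finite, and $\pi$ is equidimensional with connected fibers.

For a vertical prime divisor $P\subset U$, let $m_P$ be its multiplicity in the pullback of the prime divisor $\pi(P)$. Set $R=\sum(m_P-1)P$, so that $\dv_U\nu=\pi^*\dv_Y\nu+R$. Define an $e$-exceptional divisor $\Delta$ by
\begin{equation}\label{eq:crepant}
K_U+\Delta-\dv_U\nu=e^*(K_X-\dv_X\nu).
\end{equation}
Thus $K_{U/Y}-R+\Delta\sim e^*K_\sF$, where $K_{U/Y}-R$ is the class of $\det\Omega^1_{U/Y}$. By \cite[Section 3.2]{AD16}, the divisor $\Delta$ is effective, and for general $y\in Y$ the pair $(U_y,\Delta_{|U_y})$ is the general log leaf.
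\end{say}

\begin{lemma}\label{lemma:discrepancy}
Let $E$ be a divisor over $X$.
\begin{enumerate}
\item If $E$ is horizontal, then $A_\sF(E)$ is its log discrepancy for $(U,\Delta)$, computed over the generic point of $Y$. Hence $\sF$ is log canonical along a general leaf if and only if $A_\sF(E)\ge0$ for every horizontal $E$.
\item If $E$ is vertical and dominates a prime divisor $G\subset Y$, then $A_\sF(E)$ is its log discrepancy for $(U,\Delta+\pi^{-1}(G)_\red)$, computed over the generic point of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), choose $\nu$ with a simple pole along $G$. Then $-\dv_U\nu=\pi^{-1}(G)_\red$ over the generic point of $G$. In both cases $\ell_E(\nu)=0$ by \eqref{eq:ell}, and the claim follows from \eqref{eq:A} and \eqref{eq:crepant}.
\end{proof}

\begin{say}[Restriction to a curve]\label{curves}
Let $C\subset Y$ be a general complete intersection curve for a very ample linear system; if $q=1$, take $C=Y$. Then $U_C=\pi^{-1}(C)$ is a normal variety. The curve $C$ meets any given prime divisor of $Y$ transversally, in a nonempty set of general points. Any given log resolution over $U$ restricts to a log resolution over $U_C$, with the same discrepancies.

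Let $C'\to C$ be a finite Galois cover of smooth curves such that, for every $c\in C$, the ramification index over $c$ is divisible by the multiplicities of all components of $U_c$. We may take $C'$ to dominate any given finite cover of $C$. Let $V$ be the normalization of $U_C\times_CC'$, with induced morphisms $\rho:V\to U_C$ and $e_V:V\to X$. Set $\Delta_V=\rho^*(\Delta_{|U_C})$.

The fibers of $V\to C'$ are reduced and connected. By the Hurwitz formula,
\begin{equation}\label{eq:V}
K_{V/C'}+\Delta_V\sim e_V^*K_\sF .
\end{equation}
Moreover, if $b\in C'$ lies over $c$, then near $V_b$ we have
\begin{equation}\label{eq:Hurwitz}
K_V+\Delta_V+V_b=\rho^*\big(K_{U_C}+\Delta_{|U_C}+(U_c)_\red\big).
\end{equation}
The morphism $e_V$ is generically finite onto its image, and finite on the fibers of $V\to C'$.
\end{say}

\subsection{Fano foliations}

We keep the notation of Section~\ref{section:algebraic}. The first result strengthens the existence of a common log canonical center, proved in \cite{AD16}.

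\begin{prop}\label{prop:center}
Let $\sF$ be an algebraically integrable Fano foliation on $X$, log canonical along a general leaf. Then:
\begin{enumerate}
\item $\sF$ is log canonical;
\item there is a subvariety $S\subset U$ dominating $Y$ such that every vertical prime divisor of $X$ contains $e(S)$;
\item $X$ is rationally connected, and hence simply connected.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:V}, Lemma~\ref{lemma:curve} applies to the pairs $(V,\Delta_V)$ constructed in~\ref{curves}.

(1) We have to show that $A_\sF(E)\ge0$ for vertical $E$. Choose $Y$ such that $E$ dominates a prime divisor $G\subset Y$. Let $c\in C\cap G$, and let $b\in C'$ lie over $c$. The pair $(V,\Delta_V+V_b)$ is log canonical by Lemma~\ref{lemma:curve}. By \eqref{eq:Hurwitz} and \cite[Proposition 5.20]{KM98}, the pair $(U_C,\Delta_{|U_C}+(U_c)_\red)$ is log canonical near $U_c$. As $C$ is general, Lemma~\ref{lemma:discrepancy}(2) gives $A_\sF(E)\ge0$.

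(2) Each component of a fiber $V_b$ is a log canonical center of $(V,\Delta_V+V_b)$. By Lemma~\ref{lemma:curve}(2), the general log leaf $U_y$ therefore has a log canonical center. By Theorem~\ref{thm:logFano} it has a smallest one, $S_y$. The $S_y$ are the general fibers of a subvariety $S\subset U$, namely the smallest log canonical center of $(U,\Delta)$ over the generic point of $Y$.

Let $P\subset X$ be a vertical prime divisor. Its strict transform in $U$ dominates a prime divisor of $Y$, so some component of some fiber $V_b$ is mapped into $P$. By Lemma~\ref{lemma:curve}(2), $P$ contains $e(S_y)$ for general $y\in C$. Since this holds for general $C$, we get $P\supset e(S)$.

(3) By Lemma~\ref{lemma:curve}(2), the images in $X$ of any two fibers of $V\to C'$ meet. Hence the closures of two general leaves meet. These closures are rationally chain connected by Theorem~\ref{thm:logFano}. Since $X$ is smooth, it is rationally connected and simply connected (see \cite[Chapter IV]{Kol96}).
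\end{proof}

\begin{say}[Extensions of $\bk$]\label{covers}
Let $\sF$ be as in Proposition~\ref{prop:center}, and let $\bk'$ be a finite extension of $\bk$. Then $\bC(X)\otimes_\bk\bk'$ is a field, because $\bk$ is algebraically closed in $\bC(X)$. Let $X'\to X$ be the normalization of $X$ in this field. It is unramified over every horizontal prime divisor, since the local ring of such a divisor contains $\bk$. If it is also unramified over every vertical prime divisor of $X$, then it is \'etale by purity of the branch locus, and so $\bk'=\bk$.
\end{say}

\begin{prop}\label{prop:monodromy}
Let $\sF$ be as in Proposition~\ref{prop:center}, and let $E$ be a horizontal divisor over $X$ with $A_\sF(E)=0$. Then $\bk$ is algebraically closed in $\bC(E)$.
\end{prop}

\begin{proof}
Let $\bk_1$ be the algebraic closure of $\bk$ in $\bC(E)$, and $Y_1\to Y$ the normalization of $Y$ in $\bk_1$. Let $P\subset U$ be a vertical prime divisor, and set $G=\pi(P)$ and $m=m_P$. We will show that all ramification indices of $Y_1\to Y$ over $G$ divide $m$. By Abhyankar's lemma, $\bC(X)\otimes_\bk\bk_1$ is then unramified over $P$. Since $P$ is arbitrary, \ref{covers} gives $\bk_1=\bk$.

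Realize $E$ on a log resolution of $(U,\Delta)$. Let $C$ be as in~\ref{curves}, and let $E_C$ be the preimage of $C$ in $E$. The Stein factorization of $E_C\to C$ is the smooth irreducible curve $C_1=Y_1\times_YC$. Fix $c\in C\cap G$. The ramification indices of $C_1\to C$ over $c$ are those of $Y_1\to Y$ over $G$.

Choose $C'$ dominating $C_1$, and let $\Gamma$ be the Galois group of $C'\to C$. It acts on $(V,\Delta_V)$, with quotient $U_C$. Let $\Sigma$ be the set of divisors over $V$ that lie above $E_C$. These are log canonical places of $(V,\Delta_V)$ dominating $C'$. They correspond to the points of $\Spec\big(\bC(E_C)\otimes_{\bC(C)}\bC(C')\big)$. So, as a $\Gamma$-set, $\Sigma$ is the set of $C$-morphisms $C'\to C_1$.

Let $b\in C'$ lie over $c$. Its stabilizer is a cyclic group $\langle\tau\rangle$, of order $d$ say. The lengths of the orbits of $\tau$ in $\Sigma$ are the ramification indices of $C_1\to C$ over $c$. Thus we must show that $\sigma=\tau^m$ acts trivially on $\Sigma$.

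Let $P'$ be a component of $V_b$ lying over $P$. Since $V_b$ is reduced, $\rho$ has ramification index $d/m$ along $P'$. The inertia group of $P'$ is therefore the subgroup of order $d/m$ of $\langle\tau\rangle$. This subgroup is generated by $\sigma$, so $\sigma$ fixes $P'$ pointwise.

Let $H$ be a general member of $|-jK_\sF|$ for some $j\gg0$, and set $B=\Delta_V+V_b+\frac1je_V^*H$. The pair $(V,B)$ is preserved by $\sigma$. It is log canonical by Lemma~\ref{lemma:curve} and Bertini's theorem. By \eqref{eq:V}, $K_V+B$ is $\bQ$-linearly trivial over $C'$. Lemma~\ref{lemma:reflection} now shows that $\sigma$ fixes every element of $\Sigma$.
\end{proof}

The last result of this subsection is not needed for Theorem~\ref{thm:main}. It will be used for Proposition~\ref{prop:converse} and Theorem~\ref{thm:general}.

\begin{prop}\label{prop:Q}
Let $\sF$ be an algebraically integrable foliation on $X$, and $Q$ a vertical $\bQ$-divisor on $X$. Assume that:
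\begin{enumerate}
\item[(a)] $-(K_\sF+Q)$ is ample;
\item[(b)] $A_\sF(E)\ge\ord_E(Q)$ for every horizontal divisor $E$ over $X$;
\item[(c)] there is a vertical divisor $Q'$ such that, for every rational $\epsilon>0$, we have $Q+\epsilon Q'+\dv_X(h)\ge0$ for some $h\in\bk^*\otimes_\bZ\bQ$.
\end{enumerate}
Then $Q\equiv0$, and $\sF$ is a log canonical Fano foliation.
\end{prop}

\begin{proof}
If $E$ is horizontal, then (c) gives $\ord_E(Q)+\epsilon\ord_E(Q')\ge0$ for every $\epsilon$, so $\ord_E(Q)\ge0$. By (b), $\sF$ is log canonical along a general leaf. In view of Proposition~\ref{prop:center}, it remains to prove that $Q\equiv0$.

Let $G$ be the largest $\bQ$-divisor on $Y$ such that the vertical part of $e^*Q$ is at least $\pi^*G$. Write
$$
e^*Q=\pi^*G+\Theta .
$$
Then $\Theta$ is effective and $\bQ$-Cartier. Over each prime divisor of $Y$ there is a prime divisor of $U$ that does not appear in $\Theta$.

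Choose a divisor $G'$ on $Y$ such that the vertical part of $e^*Q'$ is at most $\pi^*G'$. Pull back the inequality in (c) to $U$, and read it along the vertical divisors that do not appear in $\Theta$. We obtain $G+\epsilon G'+\dv_Y(h)\ge0$. Hence $G$ is pseudo-effective.

Let $V\to C'$ be as in~\ref{curves}. Let $t\ge0$ be the degree of the pullback of $G$ to $C'$, and let $b\in C'$. The effective divisor
$$
B=\Delta_V+\rho^*(\Theta_{|U_C})+tV_b
$$
satisfies $K_{V/C'}+B\equiv e_V^*(K_\sF+Q)$. By (b), the pair $(V,B)$ is log canonical over the generic point of $C'$. By Lemma~\ref{lemma:curve}, no component of $B$ lies in a fiber. So $t=0$, and $\Theta$ has no vertical component.

A pseudo-effective divisor of degree $0$ on a complete intersection curve is numerically trivial, so $G\equiv0$. As $Q$ is vertical, $Q=e_*\pi^*G\equiv0$.
\end{proof}

\subsection{Logarithmic foliations}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
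Let $D_1,\dots,D_k$ be the components of $D$. Let $h_1,\dots,h_p$ be a basis of the group of units of $X\setminus D$ modulo constants. Their divisors are linearly independent and have degree $0$, so $p\le k-1$.

The $D_i$ have a common point by Theorem~\ref{thm:logFano}. Let $Z$ be a component of their intersection. Its codimension is at most $k$, while $D$ has multiplicity at least $k$ along $Z$. Since $(X,D)$ is log canonical, the codimension equals $k$. So local equations of the $D_i$ form a system of parameters of $\sO_{X,Z}$. By~\ref{flag}, some valuation centered at $Z$ takes linearly independent values on them, and hence on $h_1,\dots,h_p$. Therefore the $h_j$ are algebraically independent. The form
$$
\nu_D=\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_p}{h_p}
$$
thus defines an algebraically integrable foliation $\sH$ of codimension $p<n$.

Each $D_i$ is a zero or a pole of some $h_j$, so it is vertical for $\sH$. Hence $\dv_X\nu_D=Q-D$ with $Q$ vertical and effective. We have $K_\sH+Q\sim K_X+D$. For horizontal $E$, formula \eqref{eq:A} shows that $A_\sH(E)-\ord_E(Q)$ is the log discrepancy of $E$ for $(X,D)$. So Proposition~\ref{prop:Q} applies, with $Q'=0$. We conclude that $Q=0$ and that $\sH$ is log canonical.

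Let $\nu$ be the wedge product of a basis of $\Lambda$. Then $\nu_D=\nu\wedge\beta$, where $\beta$ is a constant multiple of a wedge product of elements of $\Lambda_D$. So $\nu\ne0$, and
$$
0\le\ell_E(\nu)\le\ell_E(\nu_D)
$$
for every divisor $E$ over $X$. The form $\nu$ has no zero divisor in $X\setminus D$, since $\nu_D$ has none.

Fix $i$, and choose the basis of $\Lambda$ so that exactly one of its elements has a pole along $D_i$. Since $\ell_{D_i}(\nu)\le\ell_{D_i}(\nu_D)=0$, the residue of $\nu$ along $D_i$ is nonzero. Thus $\dv_X\nu=-D$ and $K_\sF\sim K_X+D$. Finally, \eqref{eq:A} gives $A_\sF(E)\ge A_\sH(E)\ge0$ for every $E$. The last assertion of the proposition is clear.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:proof}

Let $\sF$ be as in Theorem~\ref{thm:main}, and keep the notation of Section~\ref{section:algebraic}. Let $U_\bk$ be the generic fiber of $\pi$. It is a projective variety of dimension $r$ over $\bk$, with function field $\bC(X)$.

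Consider the intersection of the sets $e^{-1}(P)\cap U_\bk$, where $P$ runs through all vertical prime divisors of $X$. By Proposition~\ref{prop:center}(2), it is not empty. Let $W$ be one of its irreducible components, and let $c\ge1$ be the codimension of $W$ in $U_\bk$. Let $Z\subset X$ be the closure of the image of $W$. We denote by $(\sO,\fm)$ the local ring of $X$ at the generic point of $Z$, and by $s$ its dimension. By construction,
\begin{equation}\label{eq:Z}
\text{every vertical prime divisor of $X$ contains $Z$.}
\end{equation}

\medskip\noindent
\emph{Step 1. Along $Z$, the foliation is generated by commuting vector fields.}

We construct a chain $U_\bk=W_0\supset W_1\supset\dots\supset W_c=W$. If $W_{i-1}\ne W$, then, by the maximality of $W$, there is a vertical prime divisor $P_i\subset X$ with $W_{i-1}\not\subset e^{-1}(P_i)$. Let $W_i$ be a component of $W_{i-1}\cap e^{-1}(P_i)$ that contains $W$. It has codimension $i$, because $P_i$ is Cartier. Let $g_i\in\sO$ be an equation of $P_i$.

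Since $(e,\pi)$ is finite, the function field of $W$ is finite over the subfield generated by $\bk$ and $\bC(Z)$. So we can choose $z_1,\dots,z_{r-c}\in\sO$ whose restrictions to $W$ form a transcendence basis over $\bk$. Consider the $r$ closed forms
\begin{equation}\label{eq:forms}
\frac{dg_1}{g_1},\ \dots,\ \frac{dg_c}{g_c},\quad dz_1,\ \dots,\ dz_{r-c},
\end{equation}
and let $\eta$ be their wedge product.

Let $v$ be a valuation attached to the chain as in~\ref{flag}. Let $U'\to U_\bk$ be a resolution over $\bk$ on which the preimage of $\sum P_i$ has simple normal crossings, and let $u\in U'$ be the center of $v$. The point $u$ lies over the generic point of $W$, so its codimension is at most $c$. At $u$, each $g_j$ is a unit times a monomial in the equations of the normal crossing divisor. As the $v(g_j)$ are linearly independent, at least $c$ components of this divisor pass through $u$.

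Hence exactly $c$ components $E_1,\dots,E_c$ pass through $u$, the matrix $\big(\ord_{E_i}(g_j)\big)$ is invertible over $\bQ$, and the residue field of $u$ is finite over the function field of $W$. It follows that the forms \eqref{eq:forms} are a basis of $\Omega^1_{U'/\bk}(\log\sum E_i)$ at $u$.

For a primitive vector $a\in\bZ_{>0}^c$, let $E_a$ be the exceptional divisor of the blow-up of $u$ with weights $a$ along $E_1,\dots,E_c$. It is a horizontal divisor over $X$, with center $Z$. Since this blow-up is toroidal, the forms \eqref{eq:forms} are still a basis of the logarithmic forms relative to $\bk$ at the generic point of $E_a$. So $\ell_{E_a}(\eta\wedge\nu)=0$. By \eqref{eq:top} and \eqref{eq:A}, this reads
\begin{equation}\label{eq:sum}
A_\sF(E_a)+\ord_{E_a}\big(\dv_X(\eta\wedge\nu)-\dv_X\nu\big)=0 .
\end{equation}

The divisors $P_i$ are invariant. Hence, near the generic point of $Z$, contraction with the forms \eqref{eq:forms} defines a morphism $\theta:\sF\to\sO_X^{\oplus r}$. The divisor of zeros of $\det\theta$ is $\dv_X(\eta\wedge\nu)-\dv_X\nu$. Thus both terms in \eqref{eq:sum} are nonnegative, and both vanish. In particular,
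$$
A_\sF(E_a)=0,
$$
and $\theta$ is an isomorphism in codimension one near the generic point of $Z$. As $\sF$ is reflexive, $\theta$ is an isomorphism there.

Let $\xi_1,\dots,\xi_c,\partial_1,\dots,\partial_{r-c}$ be the basis of $\sF\otimes\sO$ dual to \eqref{eq:forms}. These vector fields commute, because $\sF$ is closed under the Lie bracket and the forms \eqref{eq:forms} are closed.

\medskip\noindent
\emph{Step 2. The vector fields $\xi_j$ can be linearized.}

This step is a higher rank analogue of the description of log canonical dicritical points of foliations by curves in \cite{MP13}. Fix $a$ as above, write $w=\ord_{E_a}$, and set $\xi_a=\sum_jw(g_j)\xi_j$. For $f\in\bC(X)^*$ we have, relative to $\bk$,
$$
\frac{df}{f}=\sum_j\frac{\xi_j(f)}{f}\,\frac{dg_j}{g_j}+\sum_l\frac{\partial_l(f)}{f}\,dz_l .
$$
By Step 1, the coefficients are regular along $E_a$. So the $\xi_j$ and $\partial_l$ do not decrease $w$. Taking residues along $E_a$, we get
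\begin{equation}\label{eq:Euler}
w\big(\xi_a(f)-w(f)f\big)>w(f).
\end{equation}

Let $I_d=\{f\in\sO\mid w(f)\ge d\}$. Then $I_1=\fm$, and our vector fields preserve all the ideals $I_d$ and $\fm^d$. These two filtrations define the same topology, by Izumi's inequality $\ord_\fm\le w\le A_X(E_a)\cdot\ord_\fm$. By \eqref{eq:Euler}, $\xi_a$ acts on $I_d/I_{d+1}$ as multiplication by $d$. Therefore $\xi_a$ is diagonalizable on each $\sO/\fm^d$, with finitely many integer eigenvalues. It is zero on $\sO/\fm$, and its eigenvalues on $\fm/\fm^d$ are positive.

As $a$ varies, the $\xi_a$ span $\ft=\bigoplus_j\bQ\xi_j$. So each $\sO/\fm^d$ is a direct sum of weight spaces for $\ft$, and the weight zero space maps isomorphically onto $\sO/\fm$. We pass to the completion $\hat\sO$. The elements killed by $\ft$ form a coefficient field $L\cong\bC(Z)$, and there is a regular system of parameters $y_1,\dots,y_s$ consisting of eigenvectors. Let $\lambda_i\in\ft^*$ be the weight of $y_i$. Then
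$$
\hat\sO=L[[y_1,\dots,y_s]],\qquad \xi_j=\sum_i\lambda_i(\xi_j)\,y_i\frac{\partial}{\partial y_i},\qquad \lambda_i(\xi_a)>0 .
$$
Each weight space $\hat\sO_\lambda$ has finite dimension over $L$, and the sum of the weight spaces is the polynomial ring $L[y]$. The $\partial_l$ commute with $\ft$, so they preserve $L$ and each $\hat\sO_\lambda$.

Note that $z_l\in L$. The $g_j$ are eigenvectors whose weights form a basis of $\ft^*$. Hence the $\lambda_i$ span $\ft^*$, and
$$
M=\Big\{m\in\bZ^s\ \Big|\ \sum m_i\lambda_i=0\Big\}
$$
is a saturated sublattice of $\bZ^s$ of rank $s-c$.

\medskip\noindent
\emph{Step 3. The field $\bk$ is the field of constants of $L(y)$, and $s=q+c$.}

By a constant we mean an element killed by all the $\xi_j$ and $\partial_l$. Fix $a$ again, and grade $L[y]$ by the eigenvalues of $\xi_a$. The eigenvalues of $\xi_a$ are smaller than $d$ on $\sO/I_d$, and at least $d$ on $I_d/I_{d'}$ for $d'>d$. So $w(f)$ is the degree of the lowest homogeneous part of $f\in\sO$. This rule extends $w$ to $\Frac\hat\sO$, where \eqref{eq:Euler} still holds. It also identifies $\bigoplus I_d/I_{d+1}$ with $L[y]$, and $\bC(E_a)$ with the subfield of $L(y)$ killed by $\xi_a$.

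Let $h\in\bk^*$, and let $h_0\in L(y)$ be its restriction to $E_a$. Then $\xi_a(h-h_0)=0$ and $w(h-h_0)>0$. By \eqref{eq:Euler}, $h=h_0$. So, inside $\Frac\hat\sO$, we have
$$
\bk\subset\bk_1\subset\bC(E_a)\subset L(y),
$$
where $\bk_1$ is the field of constants of $L(y)$, and the inclusion $\bk\subset\bC(E_a)$ is the natural one.

The field $L(y)$ has transcendence degree $n$ over $\bC$. It contains the $g_j$ and $z_l$, so our $r$ derivations are linearly independent on it. Hence $\bk_1$ has transcendence degree at most $q$, and it is algebraic over $\bk$. Proposition~\ref{prop:monodromy} gives $\bk_1=\bk$.

A nonzero constant $h\in L$ thus belongs to $\bk$. It is a unit in $\hat\sO$, and hence in $\sO$. By \eqref{eq:Z}, $\dv_X(h)=0$. So the field of constants of $L$ is $\bC$.

The constants of an extension of a differential field $L$ are linearly disjoint from $L$ over the constants of $L$. Hence $\bk$ and $L$ are linearly disjoint over $\bC$. Since $\bk$ lies in the weight zero subfield $L(y^m\mid m\in M)$, we get $q\le s-c$. On the other hand, the $z_l$ are algebraically independent on $Z$, so $n-s\ge r-c$. Thus $s=q+c$, and $M$ has rank $q$.

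\medskip\noindent
\emph{Step 4. The field $\bk$ is generated by monomials.}

The commuting operators $\partial_l$ define an integrable connection on the $L$-vector space $\bigoplus_i\hat\sO_{\lambda_i}$. Let $L'$ be a Picard--Vessiot extension of $L$ for this connection (see \cite[Chapter 1 and Appendix D]{PS03}); if $r=c$, then $L'=L=\bC$. It has the following properties. Its field of constants is $\bC$. Each $\hat\sO_{\lambda_i}\otimes_LL'$ is spanned by vectors killed by the $\partial_l$. Finally, $L$ is the fixed field of the differential Galois group $\Gamma$ of $L'/L$.

We extend the $\xi_j$ to $L'[y]$ by $L'$-linearity. We can choose $x_i\in\hat\sO_{\lambda_i}\otimes_LL'$, killed by the $\partial_l$, whose classes form a basis of $(y)/(y)^2$. As the grading is positive, $L'[y]=L'[x_1,\dots,x_s]$. The field of constants of $L'(x)$ is
$$
\bk'=\bC(x^m\mid m\in M).
$$
It contains $\bk$, and it has transcendence degree $q$. The group $\Gamma$ acts on $L'(y)$, with fixed field $L(y)$, and it commutes with our derivations. So it acts on $\bk'$, and the fixed field is $\bk$ by Step 3. Hence $\bk'/\bk$ is a finite Galois extension.

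Set $\sO'=L'[[y]]=L'[[x]]$. The local homomorphism $\sO\to\sO'$ is regular, since it is formally smooth and $\sO$ is excellent. Let $P\subset X$ be any vertical prime divisor. By \eqref{eq:Z} it has an equation in $\fm$, and this equation stays reduced in $\sO'$. Let $f_P$ be one of its prime factors in $\sO'$. Then
\begin{equation}\label{eq:ord}
\ord_{f_P}\ \text{ restricts to }\ \ord_P\ \text{ on }\ \bC(X).
\end{equation}
The field $\Frac\sO'$ contains both $\bC(X)$ and $\bk'$, so it contains $\bC(X)\otimes_\bk\bk'$. By \eqref{eq:ord}, $\ord_P$ has an unramified extension to this field. As the field is Galois over $\bC(X)$, all the extensions of $\ord_P$ are unramified. By~\ref{covers}, we conclude that $\bk=\bk'$.

\medskip\noindent
\emph{Step 5. Conclusion.}

Let $m_1,\dots,m_q$ be a basis of $M$, and set $h_j=x^{m_j}$. Then $\bk=\bC(h_1,\dots,h_q)$ is the function field of the torus $T=\Spec\bC[M]$. Take
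$$
\nu=\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_q}{h_q}.
$$

Let $P\subset X$ be a vertical prime divisor. Since $\ord_{f_P}$ is not trivial on $\bk$, the element $f_P$ divides a $\ft$-homogeneous polynomial in $\bC[x]$. The irreducible factors of this polynomial are $\ft$-homogeneous. They stay prime in $L'[x]$, and also in $L'[[x]]$ because the grading is positive. So we may assume that $f_P\in\bC[x]$ is irreducible and $\ft$-homogeneous. There are two cases.
\begin{enumerate}
\item[(i)] The polynomial $f_P$ is one of the $x_i$, up to a scalar. Then $\ord_P$ restricts to the toric valuation of $\bk$ given by the $i$-th coordinate on $M$. By \eqref{eq:ell}, $\ell_P(\nu)=0$. As $P$ is invariant, $\nu$ has a simple pole along $P$.
\item[(ii)] Otherwise, $\{f_P=0\}\subset(\bC^*)^s$ is the preimage of a prime divisor $G\subset T$ under the torus bundle $(\bC^*)^s\to T$. Then $\ord_P$ restricts to $\ord_G$. By \eqref{eq:ell}, $\ell_P(\nu)=1$. So $\nu$ has neither a zero nor a pole along $P$, and the same holds for the $h_j$.
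\end{enumerate}

Let $D$ be the sum of the finitely many divisors of type (i). Then the $h_j$ are units on $X\setminus D$, and $\dv_X\nu=-D$. This proves (1) and (2).

The foliation $\sF$ is log canonical by Proposition~\ref{prop:center}. By \eqref{eq:A}, the log discrepancy of a divisor $E$ for $(X,D)$ is $A_\sF(E)+\ell_E(\nu)$, and both terms are nonnegative. This proves (3).
\qed

\section{Proofs of Theorem~\ref{thm:general} and the corollaries}\label{section:general}

We recall two facts. First, if $\sH$ is the algebraic part of $\sF$, then $\sF$ is the pullback of a purely transcendental foliation $\sG$ on the space of leaves of $\sH$ (see \cite[Section 2]{LPT18}). Second, a purely transcendental foliation on a projective manifold has pseudo-effective canonical class \cite{CP19}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $K_\sF$ is not pseudo-effective, $\sH\ne0$. If $\sF=\sH$, then Theorem~\ref{thm:main} applies directly. Assume that $\sF\ne\sH$. We use the notation of Section~\ref{section:algebraic} for the foliation $\sH$, and we view $\sG$ as a foliation on $Y$.

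Let $\nu$ be a rational form of top degree on $Y$, and $\omega$ a rational form that defines $\sG$. Their pullbacks define $\sH$ and $\sF$. Set
$$
Q=\dv_X\nu-\dv_X\omega,\qquad K_\sG=\dv_Y\nu-\dv_Y\omega .
$$
Then $Q$ is vertical, and $K_\sF\sim K_\sH+Q$. For horizontal $E$ we have $\ell_E(\nu)=\ell_E(\omega)=0$. So \eqref{eq:A} gives
$$
A_\sH(E)-\ord_E(Q)=A_\sF(E)\ge0 .
$$

Let $P\subset X$ be a prime divisor that dominates a prime divisor $G\subset Y$ with multiplicity $m$. We claim that
\begin{equation}\label{eq:QG}
\ord_P(Q)\ge m\cdot\ord_G(K_\sG).
\end{equation}
Both sides change in the same way when $\nu$ or $\omega$ is multiplied by an element of $\bk^*$. So we may assume that neither form has a zero or a pole along $G$. Then $\nu=\omega\wedge\beta$, with $\beta$ regular at the generic point of $G$. Hence $\ord_P(Q)\ge0$, as claimed.

By \eqref{eq:QG}, $Q\ge e_*\pi^*K_\sG$. Since $K_\sG$ is pseudo-effective, condition (c) of Proposition~\ref{prop:Q} holds with $Q'=e_*\pi^*H$, for any ample divisor $H$ on $Y$. So $Q\equiv0$, and $\sH$ is a log canonical Fano foliation. By Proposition~\ref{prop:center}, $X$ is simply connected, and hence $K_\sH\sim K_\sF$.

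In either case, Theorem~\ref{thm:main} applied to $\sH$ gives the pair $(X,D)$. For small $\epsilon>0$, the pair $(X,(1-\epsilon)D)$ is klt, with ample anti-log canonical divisor. So $X$ is of Fano type.

It remains to construct the toric model when $\sF\ne\sH$. Let $T=\Spec\bC[M]$ be the torus attached to $\sH$ in Step 5 of Section~\ref{section:proof}. Each component $D_i$ of $D$ defines a nonzero vector $v_i\in\mathrm{Hom}(M,\bZ)$, by $v_i(m)=\ord_{D_i}(x^m)$. These vectors positively span $\mathrm{Hom}(M,\mathbb R)$, because a rational function without poles on $X$ is constant. We now replace $Y$ with a projective $\bQ$-factorial toric compactification of $T$ whose rays are those spanned by the $v_i$. Let $\varphi:X\map Y$ be the induced map.

By (i) and (ii) in Step 5, every vertical prime divisor of $X$ dominates a prime divisor of $Y$, and every torus invariant prime divisor of $Y$ is dominated by some $D_i$. The proof of \eqref{eq:QG} applies on this model and gives $\varphi^*K_\sG\le Q\equiv0$. The divisor $K_\sG$ is the push-forward of a pseudo-effective divisor from a resolution of $Y$. As $Y$ is toric, $K_\sG\sim_\bQ G$ for an effective torus invariant $\bQ$-divisor $G$. The effective divisor $\varphi^*G$ has nonpositive degree with respect to any polarization of $X$. So $\varphi^*G=0$, and $G=0$.
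\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
Let $\sH$ be the algebraic part of $\sF$, and $p\ge n-r$ its codimension. By Theorems~\ref{thm:main} and~\ref{thm:general}, $K_\sF\sim K_X+D$ with $D=D_1+\dots+D_k$, and the field $\bk$ of first integrals of $\sH$ is generated by $p$ algebraically independent units of $X\setminus D$. Their divisors are linearly independent and have degree $0$, so $k\ge p+1$. Let $H$ be the ample generator of $\Pic(X)$, and write $D_i\sim d_iH$. Then
$$
\iota_X-\iota_\sF=\sum d_i\ \ge\ k\ \ge\ p+1\ \ge\ n-r+1 .
$$
This is the stated inequality.

If equality holds, then $\sF=\sH$, and the $D_i$ are cut out by $n-r+1$ sections $f_i$ of $\sO_X(H)$. The field generated by the quotients $f_i/f_j$ contains $\bk$ and has transcendence degree at most $n-r$. Since $\bk$ is algebraically closed in $\bC(X)$, the two fields coincide.

Finally, $\iota_\sF\le r$ by \cite[Theorem 1.1]{ADK08}. Hence
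$$
\frac{\iota_\sF}{r}\le1<\frac{\iota_X-\iota_\sF}{n-r},
$$
and therefore $\iota_\sF/r<\iota_X/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Pn}]
If $d<r$, then $\sF$ is a Fano foliation, and the result follows from Theorem~\ref{thm:main}, since $\deg D=\deg K_\sF+n+1=d+q+1$.

Suppose that $d=r$. Then $B=-\dv_{\p^n}\nu$ has degree $n+1$. Let $\sF'$ be the pullback of $\sF$ by the projection $\p^{n+1}\map\p^n$ from a point. It has the same field of first integrals, and $-\dv_{\p^{n+1}}\nu$ is the cone $B'$ over $B$. So $-K_{\sF'}$ is the hyperplane class.

Blow up the center of the projection. This gives a $\p^1$-bundle $\psi:X'\to\p^n$, in which the exceptional divisor $\Sigma$ is a section. Since $B'$ has multiplicity $n+1$ at the vertex, the crepant pullback of $(\p^{n+1},B')$ is $(X',\psi^*B+\Sigma)$.

Take a log resolution of $(\p^n,B)$ on which the map to the space of leaves is a morphism. By \eqref{eq:A} and Lemma~\ref{lemma:discrepancy}, the horizontal components of the crepant pullback of $B$ have coefficients at most $1$. Pulling back the $\p^1$-bundle to this resolution gives a log resolution of $(X',\psi^*B+\Sigma)$ with the same property. Hence $\sF'$ is log canonical along a general leaf.

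We apply Theorem~\ref{thm:main} to $\sF'$. The functions $h_j$ come from $\p^n$, and the divisor that we obtain is the cone over a reduced divisor $D\subset\p^n$ of degree $n+1$. The pair $(X',\psi^*D+\Sigma)$ is log canonical, and hence so is $(\p^n,D)$.
\end{proof}

\begin{thebibliography}{ADK08}

\bibitem[Amb03]{Amb03}
F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem[AD13]{AD13}
C.~Araujo and S.~Druel, \emph{On Fano foliations}, Adv. Math. \textbf{238} (2013), 70--118.

\bibitem[AD14]{AD14}
C.~Araujo and S.~Druel, \emph{On codimension 1 del Pezzo foliations on varieties with mild singularities}, Math. Ann. \textbf{360} (2014).

\bibitem[AD16]{AD16}
C.~Araujo and S.~Druel, \emph{On Fano foliations 2}, Foliation theory in algebraic geometry, Springer, 2016; arXiv:1404.4628.

\bibitem[AD17]{AD17}
C.~Araujo and S.~Druel, \emph{Codimension 1 Mukai foliations on complex projective manifolds}, J. Reine Angew. Math. \textbf{727} (2017).

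\bibitem[ADK08]{ADK08}
C.~Araujo, S.~Druel and S.~J.~Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. \textbf{174} (2008).

\bibitem[CP19]{CP19}
F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019).

\bibitem[CHL+25]{CHL25}
P.~Cascini, J.~Han, J.~Liu, F.~Meng, C.~Spicer, R.~Svaldi and L.~Xie, \emph{On finite generation and boundedness of adjoint foliated structures}, preprint, 2025.

\bibitem[Fig19]{Fig19}
J.~P.~Figueredo, \emph{Del Pezzo foliations with log canonical singularities}, arXiv:1909.03401.

\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[FL20]{FL20}
O.~Fujino and W.~Liu, \emph{Simple connectedness of Fano log pairs with semi-log canonical singularities}, Math. Z. \textbf{295} (2020).

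\bibitem[Kan21]{Kan21}
A.~Kanemitsu, \emph{Fano manifolds and stability of tangent bundles}, J. Reine Angew. Math. \textbf{774} (2021).

\bibitem[KO73]{KO73}
S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973).

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol11]{Kol11}
J.~Koll\'ar, \emph{Sources of log canonical centers}, arXiv:1107.2863; see also \emph{Singularities of the minimal model program}, Cambridge University Press, 2013, Section 4.4.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LPT13]{LPT13}
F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Foliations with trivial canonical bundle on Fano 3-folds}, Math. Nachr. \textbf{286} (2013).

\bibitem[LPT18]{LPT18}
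F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018).

\bibitem[MP13]{MP13}
M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013).

\bibitem[Mor21]{Mor21}
J.~Moraga, \emph{On a toroidalization for klt singularities}, arXiv:2106.15019.

\bibitem[Pro21]{Pro21}
Yu.~G.~Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021).

\bibitem[PS03]{PS03}
M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\end{thebibliography}

\end{document}
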